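\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title{A Short Counting Proof of the Optimality of\\ Universal Randomized Guessing for Finite--State Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret vector $\bX$ is drawn from an unknown hidden Markov source, and a guesser names candidates until one of them is correct. Merhav and Cohen showed that the least possible $\rho$--th moment of the number of guesses has the exponential order of $\bE\{2^{\rho c(\bX)\log c(\bX)}\}$, where $c(\bX)$ counts the Lempel--Ziv (LZ) phrases of $\bX$. They also showed that independent random guesses from the LZ distribution attain this order.

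We give a short, self--contained proof of this theorem. Rearranging the phrases of a single vector yields a lower bound on the guessing moment, and Kraft's inequality adds these bounds up to the converse. The argument needs no type classes, entropy estimates or finite--state encoders. It also covers side information, and it reduces the redundancy of the converse from $O(1/\sqrt{\log n})$ to $O(\log\log n/\log n)$.
\end{abstract}

\section{Introduction}

Suppose that an attacker tries to find a random $n$--vector $\bX$, such as a password, by testing one candidate at a time. The effort is usually measured by a moment $\bE\{G^\rho(\bX)\}$ of the number of tests. An attacker who knows the source should test the candidates from the most probable to the least probable. This is not an option when the source is unknown, or when the tests are run by many machines that cannot communicate.

Merhav and Cohen \cite{MC20} proved that, for finite--state sources, neither handicap affects the exponential growth rate of the moment. It suffices to draw every guess independently, with probability proportional to $2^{-LZ(\bx)}$, where $LZ(\bx)$ is the length of the LZ78 codeword of $\bx$ \cite{ZL78}. Their main result consists of a converse and a matching direct theorem \cite[Theorems 2 and 3]{MC20}, and the converse is the harder half.

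\subsection*{Main Contributions}

We reprove both halves from first principles. The converse rests on the following observation. If $\bx$ has $c$ distinct phrases, then reordering them produces about $c^c$ vectors that are almost as probable as $\bx$. Any guesser needs about $c^c$ attempts or more for half of these vectors. Hence, up to sub--exponential factors,
\[
P(\bx)\,c^{\rho c}\;\le\; c^{-c}\cdot\bE\{G^\rho(\bX)\}\qquad\text{for every }\bx .
\]
Since $c^{-c}$ is essentially at most $2^{-LZ(\bx)}$, summing over $\bx$ with Kraft's inequality gives the converse. Section \ref{sec:converse} makes this exact, with explicit constants.

Section \ref{sec:related} compares this argument with earlier ones, and Section \ref{sec:notation} sets up the problem. Section \ref{sec:dms} contains a simple achievability lemma and applies it to memoryless sources. Section \ref{sec:fs} proves the main result and its version with side information, and Section \ref{sec:conclusion} concludes. Theorems 1--3 are numbered as their counterparts in \cite{MC20}.

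\section{Related Work}\label{sec:related}

The study of guessing goes back to Massey \cite{Massey94} and to Arikan \cite{Arikan96}, who related its moments to R\'enyi entropies. Arikan and Merhav \cite{AM98} found a universal list for memoryless sources, and Salamatian \emph{et al.}\ \cite{SHBCM19} analyzed independent random guesses for a known source. For finite--state sources, Sundaresan \cite{Sundaresan07} deduced the asymptotic optimality of the list ordered by LZ code length from Merhav's theorem on codeword length overflow \cite{Merhav91}.

The converse in \cite{MC20} cuts $\bx$ into blocks of a slowly growing length, conditions on the states between the blocks, and partitions $\calX^n$ into conditional type classes. A genie reveals the class, whose size is then bounded by a result of \cite{Merhav91}. The route to such a bound is retraced in \cite{Merhav20}. It leads from the class size to an empirical block entropy, from there to a finite--state encoder, and finally to $c\log c$ by the converse theorem of \cite{ZL78}. The later work \cite{CM22}, on guessing with distortion for mixing sources, also uses block approximations.

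The idea of permuting LZ phrases that have the same length and the same end states is not ours. It comes from Ziv \cite{Ziv85} and from Plotnik, Weinberger and Ziv \cite{PWZ92}, and Lapidoth and Ziv \cite{LZ98} applied it to channels with hidden states. A recent account is \cite[Appendix]{Merhav25}, where the number of permutations is estimated through the empirical entropy of the lengths and states and a maximum--entropy inequality, with the same $\log\log n/\log n$ rate as here. We replace that estimate by a direct count.

Phrase permutations do not fit the genie argument as it stands. A rearranged vector generally has a different LZ parsing, so the families of rearrangements overlap and do not partition $\calX^n$. Our contribution is to dispense with a partition, by bounding the moment with one family at a time and then summing with Kraft's inequality. We have not seen this step in earlier proofs.

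\section{Notation Conventions and Problem Statement}\label{sec:notation}

\subsection{Notation Conventions}

The alphabet $\calX$ has $\alpha\ge2$ letters, and $n\ge 2$. Vectors of length $n$ are set in bold face, with capitals for random ones. The length of a string $w$ is $|w|$, expectation is written $\bE\{\cdot\}$, and $\log$ has base 2. We use the elementary bounds
\[
(c/e)^c\le c!\le c^c,\qquad \sum_{j=0}^{c}\binom nj\le (en/c)^c\qquad(1\le c\le n).
\]

\subsection{Problem Statement}

Given a sequence of guesses, the \emph{guessing function} $G(\bx)$ is the position at which $\bx$ first appears, or $\infty$ if it never does. A \emph{randomized} strategy draws the sequence at random, independently of $\bX$, and the moment $\bE\{G^\rho(\bX)\}$ then includes this randomness. A lower bound that holds for all guessing functions also holds for all randomized strategies, by conditioning on the sequence of guesses.

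The order $\rho>0$ is arbitrary but fixed as $n\to\infty$. The goal is a \emph{universal} strategy: one that depends neither on the source nor on $\rho$, and whose moment is within a factor $2^{o(n)}$ of the minimum.

\section{Guessing for Memoryless Sources}\label{sec:dms}

All our upper bounds come from the next lemma. Part (a) is Wyner's inequality \cite{Wyner72}. Part (b) uses rising factorial moments, as in \cite{SHBCM19}, and takes the place of the tail estimates in \cite[Appendix]{MC20}.

\begin{lemma}\label{lem}
Let $Q:\calX^n\to(0,1]$ satisfy $\sum_{\bx}Q(\bx)\le1$.
\begin{enumerate}
\item[(a)] Guessing in non--increasing order of $Q$ gives $G(\bx)\le 1/Q(\bx)$.
\item[(b)] Independent guesses from a distribution $\tilde P\ge Q$ give $\bE\{G^\rho(\bx)\}\le(\lceil\rho\rceil/Q(\bx))^\rho$ for every $\bx$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.}
(a) Each of the first $G(\bx)$ guesses has weight at least $Q(\bx)$, so $G(\bx)Q(\bx)\le1$.

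(b) Put $q=\tilde P(\bx)$ and $r=\lceil\rho\rceil$. Differentiating the geometric series $r$ times gives
\[
\bE\{G^r(\bx)\}\le\sum_{k\ge1}k(k+1)\cdots(k+r-1)\,q(1-q)^{k-1}=\frac{r!}{q^r}\le\Big(\frac rq\Big)^r .
\]
As $\rho\le r$, Jensen's inequality yields $\bE\{G^\rho(\bx)\}\le(r/q)^\rho$. $\Box$

\medskip
The memoryless case is a quick illustration, and it is not needed later. Let $P$ be a memoryless source, let $S=\sum_{a\in\calX}P(a)^{1/(1+\rho)}$, and let $\hat H_{\bx}$ be the empirical entropy of $\bx$. Arikan's inequality \cite{Arikan96} states that every guessing function obeys $\bE\{G^\rho(\bX)\}\ge(1+n\ln\alpha)^{-\rho}S^{n(1+\rho)}$.

\begin{theorem}
Independent guesses from $\tilde P(\bx)\propto2^{-n\hat H_{\bx}}$ satisfy
\[
\bE\{G^\rho(\bX)\}\le\big[\lceil\rho\rceil(n+1)^\alpha\big]^\rho S^{n(1+\rho)},
\]
and hence attain the optimal exponent.
\end{theorem}

\noindent{\it Proof.}
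The number $2^{-n\hat H_{\bx}}$ is the largest probability that a memoryless source assigns to $\bx$, and the empirical distribution of $\bx$ attains it. Its sum over $\bx$ is at most $(n+1)^\alpha$, since each empirical distribution contributes at most 1. Therefore $\tilde P(\bx)\ge(n+1)^{-\alpha}\prod_i[P(x_i)^{1/(1+\rho)}/S]$. Apply Lemma \ref{lem}(b) with $Q=\tilde P$ and average over $\bX$. $\Box$

\section{Guessing for Finite--State Sources}\label{sec:fs}

From now on, the source is a hidden Markov source with $s$ states and a fixed initial state $z_1$:
\begin{equation}\label{hmm}
P(\bx)=\sum_{z_2,\ldots,z_{n+1}}\ \prod_{t=1}^nP(x_t,z_{t+1}|z_t).
\end{equation}
No positivity or irreducibility is assumed. We write $P(w,z'|z)$ for the probability that the source, started in $z$, emits the string $w$ and lands in $z'$. We write $P(w|z)$ for its sum over $z'$, which is 1 if $w$ is empty.

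\subsection{Background}

Incremental parsing \cite{ZL78} repeatedly removes from $\bx$ the shortest nonempty prefix that is not yet a phrase. This gives
\[
\bx=w_1w_2\cdots w_c\,v,
\]
where the $c=c(\bx)$ phrases $w_i$ are distinct, and the remainder $v$ is empty or repeats a phrase. Put
\[
F(\bx)=c^c=2^{c(\bx)\log c(\bx)}.
\]

Let $m$ be the largest number of distinct nonempty strings of total length at most $n$, so that $1\le c\le m\le n$. Among such strings, fewer than $\alpha^k$ are shorter than $k$, and at most $n/k$ are not. The choice $k=\lceil\frac12\log_\alpha n\rceil$ shows that $m=O(n/\log n)$. All error factors will be absorbed in the single constant
\begin{equation}\label{K}
K=\max_{1\le c\le m}\Big(\frac{8\alpha^2s^2n}{c}\Big)^{c}=\Big(\frac{8\alpha^2s^2n}{m}\Big)^{m},
\qquad
\frac{\log K}{n}=O\Big(\frac{\log\log n}{\log n}\Big).
\end{equation}
Here we used that $t\mapsto(An/t)^t$ increases on $(0,n]$ when $A\ge e$.

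The $j$--th phrase consists of an earlier phrase, or the empty string, followed by one letter. The LZ78 code spends $\lceil\log(j\alpha)\rceil$ bits on this choice, and it encodes a nonempty remainder in the same way, with $j=c+1$. Its length $LZ(\bx)$ thus satisfies
\begin{equation}\label{lz}
2^{LZ(\bx)}\le(2\alpha)^{c+1}(c+1)!\le(8\alpha^2)^mF(\bx)\le KF(\bx),
\end{equation}
because $c+1\le 2c$ and $(c+1)!\le2^cc^c$. The decoder stops after $n$ letters, so the code is prefix--free on $\calX^n$. Kraft's inequality then gives
\begin{equation}\label{kraft}
\sum_{\bx}\frac1{F(\bx)}\le K\sum_{\bx}2^{-LZ(\bx)}\le K .
\end{equation}

\subsection{Converse Theorem}\label{sec:converse}

\begin{theorem}\label{converse}
For every source \eqref{hmm}, every $\rho>0$ and every guessing function,
\[
\bE\{G^\rho(\bX)\}\ge2^{-n\Delta_n}\,\bE\big\{2^{\rho c(\bX)\log c(\bX)}\big\},
\qquad
\Delta_n=(3+\rho)\frac{\log K}{n}=O\Big(\frac{\log\log n}{\log n}\Big).
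\]
\end{theorem}

\noindent{\it Proof.}
Fix $\bx=w_1\cdots w_cv$. Summing over the states $\sigma_1,\ldots,\sigma_c$ at the ends of the phrases, with $\sigma_0=z_1$, we have
\[
P(\bx)=\sum_{\sigma_1,\ldots,\sigma_c}P(v|\sigma_c)\prod_{i=1}^cP(w_i,\sigma_i|\sigma_{i-1}).
\]
Fix the states of a largest term. That term is at least $P(\bx)/s^c\ge P(\bx)/K$.

Give $w_i$ the \emph{label} $(|w_i|,\sigma_{i-1},\sigma_i)$, and let $N$ be the number of permutations of the phrases that move each phrase to a place with the same label. These permutations keep the phrase boundaries in place and the phrases are distinct, so they produce $N$ distinct vectors $\bx'$. They only reorder the factors of the chosen term, which is therefore also a term of each $P(\bx')$.

The multinomial coefficient $c!/N$ counts the different orderings of the list of labels. An ordering is determined by the $c$ partial sums of its lengths, which form a subset of $\{1,\ldots,n\}$, and by its $2c$ states. Hence $c!/N\le\binom nc s^{2c}$, and so $N\ge c^c(e^2s^2n/c)^{-c}$. Since $2e^2\le8\alpha^2$, \eqref{K} shows that
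\begin{equation}\label{family}
\text{there are } N\ge\frac{2F(\bx)}{K}\text{ distinct vectors }\bx'\text{ with }P(\bx')\ge\frac{P(\bx)}{K}.
\end{equation}

At least $N/2$ of these vectors have $G(\bx')\ge N/2$, because each guess names only one vector. Their contribution alone gives
\begin{equation}\label{single}
\bE\{G^\rho(\bX)\}\ge\frac{P(\bx)}{K}\Big(\frac N2\Big)^{1+\rho}\ge\frac{P(\bx)F^{1+\rho}(\bx)}{K^{2+\rho}} .
\end{equation}
This holds for every $\bx$. Divide by $F(\bx)$, sum over $\bx$, and use \eqref{kraft}:
\begin{equation}\label{sum}
K\cdot\bE\{G^\rho(\bX)\}\ge K^{-(2+\rho)}\sum_{\bx}P(\bx)F^\rho(\bx).
\end{equation}
This is the assertion. $\Box$

\subsection{Direct Theorem}

\begin{theorem}\label{direct}
Guessing in non--decreasing order of $LZ(\bx)$, and guessing independently from $\tilde P(\bx)\propto2^{-LZ(\bx)}$, both satisfy, for every source and every $\rho>0$,
\[
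\bE\{G^\rho(\bX)\}\le2^{n\Delta_n'}\,\bE\big\{2^{\rho c(\bX)\log c(\bX)}\big\},
\qquad
\Delta_n'=\frac{\rho}{n}\log\big[\lceil\rho\rceil(8\alpha^2)^m\big]=O\Big(\frac1{\log n}\Big).
\]
\end{theorem}

\noindent{\it Proof.}
By Kraft's inequality, $Q=2^{-LZ}$ has total weight at most 1, and so $\tilde P\ge Q$. Apply Lemma \ref{lem}, bound $1/Q(\bx)$ by $(8\alpha^2)^mF(\bx)$ using \eqref{lz}, and average over $\bX$. $\Box$

\medskip
Neither strategy depends on the source, on $s$ or on $\rho$. Theorems \ref{converse} and \ref{direct} therefore show that both are universal, uniformly over all sources with $s$ states.

\medskip
\noindent{\it Remark 1 (other parsings).}
The proof of \eqref{family} uses only that the phrases are distinct, and \eqref{lz} stays true if $c$ is increased up to $m$. Both theorems thus hold also when $c(\bx)$ is the largest number of distinct phrases in any parsing of $\bx$. In particular, the converse holds for every rule of parsing into distinct phrases. Counting the remainder as an extra phrase changes $F$ by a factor of at most $e(n+1)$, which is immaterial.

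\medskip
\noindent{\it Remark 2 (dependence on $\rho$).}
The term $\Delta_n$ depends on $\rho$, as it does implicitly in \cite{MC20}, and this cannot be avoided. Take the binary symmetric source, and let $\bx$ list all binary strings of lengths $1,\ldots,k$ in order, with $k\ge2$. Then $F(\bx)>2^n$, whereas every list of $\calX^n$ has $G\le2^n$. Hence $\bE\{F^\rho(\bX)\}/\bE\{G^\rho(\bX)\}\to\infty$ as $\rho\to\infty$.

\medskip
\noindent{\it Remark 3 (sampling).}
Lemma \ref{lem}(b) needs only a lower bound on $\tilde P$, so it also covers the sampling algorithms of \cite{MC20}. For example, one may draw the $j$--th phrase uniformly from its $j\alpha$ possible descriptions and truncate the output at $n$ letters. This is their second algorithm without the binary trees, and it outputs $\bx$ with probability at least $2^{-LZ(\bx)}$.

\subsection{Side Information}

Let $(\bX,\bY)$ be a source of the form \eqref{hmm} over the alphabet $\calX\times\calY$ of size $\gamma$, and let the guesser observe $\bY$. Parse the sequence of pairs incrementally into $c$ phrases and a remainder. Let $c_\ell$ be the number of phrases whose $\by$--part is the $\ell$--th distinct one. Following \cite{Ziv85}, put
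\[
u(\bx|\by)=\sum_\ell c_\ell\log c_\ell .
\]
With $m$ now defined for an alphabet of size $\gamma$, let $\tilde K=(2e\,4^\gamma s^2n/m)^m$. As in \eqref{K}, $\frac1n\log\tilde K=O(\log\log n/\log n)$.

\begin{theorem}
Every guessing function satisfies
\[
\bE\{G^\rho(\bX|\bY)\}\ge\tilde K^{-(3+\rho)}\,\bE\{2^{\rho u(\bX|\bY)}\}.
\]
Guessing in non--decreasing order of $u(\bx|\by)$, and guessing independently from $\tilde P(\bx|\by)\propto2^{-u(\bx|\by)}$, both satisfy
\[
\bE\{G^\rho(\bX|\bY)\}\le(\lceil\rho\rceil\tilde K)^\rho\,\bE\{2^{\rho u(\bX|\bY)}\}.
\]
\end{theorem}

\noindent{\it Proof.}
Fix $\by$. We verify \eqref{family} and $\sum_{\bx}1/F(\bx)\le K$, with $P(\bx,\by)$, $2^{u(\bx|\by)}$ and $\tilde K$ in the roles of $P(\bx)$, $F(\bx)$ and $K$.

For \eqref{family}, choose the states as before, but use the $\by$--part of a phrase in its label instead of its length. The $N$ label--preserving permutations leave $\by$ unchanged, and they produce distinct vectors $\bx'$ with $P(\bx',\by)\ge P(\bx,\by)/s^c$. The ratio $\prod_\ell c_\ell!/N$ counts the orderings of the labels that keep the sequence of $\by$--parts fixed. Such an ordering is determined by its $2c$ states, so
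\[
N\ge s^{-2c}\prod_\ell c_\ell!\ge(es^2)^{-c}\,2^{u(\bx|\by)}\ge 2\cdot2^{u(\bx|\by)}/\tilde K .
\]

For the sum, group the vectors $\bx$ by their phrase boundaries, their set of phrases (as in Seroussi's universal types \cite{Seroussi06}), and their remainder. There are at most $(en/m)^m$ choices of boundaries. The phrases and the empty string form a $\gamma$--ary tree with at most $m+1$ nodes, which is specified by $\gamma(m+1)$ bits that mark the children of each node in breadth--first order. The remainder is one of these nodes. The number of groups is thus at most
\[
(en/m)^m\,2^{\gamma(m+1)}(m+1)\le\tilde K .
\]
Within a group, $u$ is constant, and members differ only in the order of phrases with equal $\by$--parts. A group therefore has at most $\prod_\ell c_\ell!\le2^u$ members, and $\sum_{\bx}2^{-u(\bx|\by)}\le\tilde K$.

Steps \eqref{single} and \eqref{sum} use only these two facts, and they do not require the weights $P(\bx,\by)$ to sum to 1. Summing their conclusion over $\by$ gives the lower bound. The upper bounds follow from Lemma \ref{lem} with $Q=2^{-u}/\tilde K$. $\Box$

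\medskip
By Lemma \ref{lem}, $u$ may be replaced in both strategies by the length function of any prefix code whose length is at most $u+o(n)$ uniformly, at the cost of a factor $2^{o(n)}$. The conditional LZ code \cite{Ziv85} used in \cite{MC20} is of this kind.

\section{Conclusion}\label{sec:conclusion}

The optimality of LZ--based guessing for finite--state sources follows from two facts about the number $c^c$. Its reciprocals have a sub--exponential sum, and every vector has about $c^c$ rearrangements that are almost as probable as itself. The first fact gives the direct theorem, and the two together give the converse. Since all constants are explicit, the argument also allows the number of states to grow with $n$, provided that $\log s=o(\log n)$.

\end{document}
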